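\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DJt}{\widetilde{DJ}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Z}{\mathscr{Z}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Transversality and irreducibility of\\ spaces of de Jonqui\`eres divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a general linear series on a general curve of genus $g$ is transverse to every diagonal of the symmetric product. Its spaces of de Jonqui\`eres divisors are therefore smooth of the expected dimension, and the de Jonqui\`eres formula counts each divisor exactly once. When the dimension is positive, we show that there are exactly $e^{2g}$ irreducible components, where $e$ is the greatest common divisor of the multiplicities. In particular, for special series these spaces are irreducible. The proofs use degenerations to cuspidal rational curves.
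\end{abstract}

\section{Introduction}

The formula of de Jonqui\`eres \cite{deJo} predicts how many divisors of a linear series on a curve have a given pattern of multiplicities. In its modern treatments by Macdonald \cite{Mac}, Mattuck \cite{Mat} and Vainsencher \cite{Va} it appears as an intersection number. Ungureanu \cite{Un} and Farkas \cite{Fa} proved that the intersection has the expected dimension for a general series on a general curve. In classical Brill--Noether theory the dimension theorem is completed by a smoothness theorem and an irreducibility theorem. The purpose of this paper is to prove both for de Jonqui\`eres divisors.

We work over $\C$. Fix $g\geq0$, $r\geq1$ and $d$ such that
\[ \rho:=g-(r+1)s\geq0,\qquad\text{where } s:=g-d+r. \]
The space of pairs $(C,l)$, with $C$ a smooth curve of genus $g$ and $l=(L,V)\in G^r_d(C)$, has a unique component dominating $\mathcal M_g$ (see \cite{FL,Gi} for $\rho>0$ and \cite{EH87} for $\rho=0$). A \emph{general pair} is a general point of this component.

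Let $\mu_1=(a_1,\ldots,a_k)$ and $\mu_2=(d_1,\ldots,d_k)$ be vectors of positive integers with $\sum a_id_i=d$, and put $N=\sum d_i$. Consider the finite map
\[ \epsilon:C_{d_1}\times\cdots\times C_{d_k}\to C_d,\qquad (D_1,\ldots,D_k)\mapsto a_1D_1+\cdots+a_kD_k, \]
and the scheme-theoretic preimage
\[ \DJt=\DJt(\mu_1,\mu_2,C,l):=\epsilon^{-1}(\p V). \]
Its image in $C_d$ is the space $DJ^{r,d}_{k,N}(\mu_1,\mu_2,C,l)$ of \emph{de Jonqui\`eres divisors of length $N$} studied in \cite{Un}. The image is usually singular, as the dual of a plane quartic shows, so smoothness is a question about $\DJt$. The expected dimension of both spaces is
\[ \delta:=N-d+r. \]

\begin{thm}[Structure theorem]\label{thm:main}
Let $(C,l)$ be a general pair, with $l$ complete or not. The following hold for all $\mu_1$ and $\mu_2$.
\begin{enumerate}[label=(\roman*)]
\item If $\delta<0$, then $\DJt$ is empty.
\item If $\delta\geq0$, then $\DJt$ is non-empty and smooth of pure dimension $\delta$, and $D_1+\cdots+D_k$ is reduced on a dense open subset of it.
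\item If $\delta\geq1$, then $\DJt$ and its image in $C_d$ have exactly $e^{2g}$ irreducible components, where $e=\gcd(a_1,\ldots,a_k)$. If moreover $s\geq1$, then $e=1$ and both spaces are irreducible.
\end{enumerate}
\end{thm}

For $\delta=0$ the degree of $\epsilon^*[\p V]$ is given by the de Jonqui\`eres formula \cite[Chapter VIII, \S5]{ACGH}, and we obtain

\begin{cor}
Let $(C,l)$ be a general pair. If the $a_i$ are distinct and $N=d-r$, then the number of divisors $a_1D_1+\cdots+a_kD_k$ in $l$, counted without multiplicity, is the coefficient of $t_1^{d_1}\cdots t_k^{d_k}$ in
\[ (1+a_1^2t_1+\cdots+a_k^2t_k)^g(1+a_1t_1+\cdots+a_kt_k)^{d-r-g}. \]
Each of them is supported at exactly $N$ points.
\end{cor}

Smoothness comes from a single statement about all members of the series.

\begin{thm}[Transversality theorem]\label{thm:trans}
Let $(C,l)$ be a general pair. For every $D\in\p V$, the divisor $D-D_{\mathrm{red}}$ imposes independent conditions on $V$.
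\end{thm}

Let us compare these results with earlier work. The main theorem of \cite{Un} gives the dimension for a general complete series, and existence and non-existence are also treated there. Farkas \cite[Theorem 1.1]{Fa} showed that, on a general curve, the variety of pairs consisting of a series and a de Jonqui\`eres divisor has pure dimension $\rho+\delta$. This gives (i) and the dimension in (ii), but does not address the scheme structure or the number of components. For the canonical series, smoothness follows from Polishchuk's theorem on strata of differentials \cite{Po}.

Reducedness for $\delta=0$, and smoothness for every complete series when $\delta>0$, are stated in \cite[Corollary 1.3 and Theorem 1.4]{Un}, but the arguments given there do not establish them. The first is deduced from the Cohen--Macaulay property, which every finite scheme has. The second rests on a criterion that does not imply transversality, and it fails for some complete series (Remark \ref{rem:example}). We use neither statement.

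The substance of both theorems lies in the case $s\geq1$. We construct a cuspidal rational curve with a line bundle that satisfies a form of Theorem \ref{thm:trans}, even at the cusps. The use of such curves is due to Eisenbud and Harris \cite{EH83}, and the idea of assembling a series from canonical and elliptic normal pieces is taken from \cite[Section 4]{Un}. Transversality gives an explicit local model for the degeneration of de Jonqui\`eres divisors. With it we show that, inside any component, the multiple points can be moved into the cusps one at a time. The problem then becomes linear.

The paper is organised as follows. Section \ref{sec:geom} gives the transversality condition and treats non-special series by standard arguments. The cuspidal curve is constructed in Section \ref{sec:cusp}. In Section \ref{sec:smooth} we smooth it, which proves Theorem \ref{thm:trans} and parts (i) and (ii) of Theorem \ref{thm:main}. Part (iii) is completed in Section \ref{sec:irr}.

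\section{De Jonqui\`eres divisors on smooth curves}\label{sec:geom}

It is convenient to order the points. For a vector $\mu=(a_1,\ldots,a_n)$ of positive integers with sum $d$, we write
\[ Z_\mu=Z_\mu(C,l)=\Bigl\{(p_1,\ldots,p_n)\in C^n \Bigm| \sum a_ip_i\in\p V\Bigr\} \]
for $\DJt(\mu,(1,\ldots,1),C,l)$, so that $\delta=n-d+r$. If $\mu$ is obtained from $\mu_1$ by repeating each $a_i$ exactly $d_i$ times, then $Z_\mu$ surjects onto $\DJt(\mu_1,\mu_2,C,l)$.

\subsection{Transversality condition}

Let $D=\sum b_jz_j\in\p V$, with the $z_j$ distinct, and let $P=\sum z_j$. The \emph{stratum} of $D$ is the smooth locally closed subvariety of $C_d$ obtained by moving the $z_j$ and keeping them distinct.

\begin{lemma}\label{lem:crit}
The space $\p V$ is transverse at $D$ to the stratum of $D$ if and only if $D-P$ imposes independent conditions on $V$. For a complete series this is equivalent to
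\begin{equation}\label{eq:crit}
H^0(C,K_C-P)=H^0(C,K_C-D).
\end{equation}
If transversality holds at every $D\in\p V$, then each $\DJt$ is empty or smooth of pure dimension $\delta$, and $\sum D_i$ is reduced on a dense open subset of it.
\end{lemma}

\begin{proof}
We have $T_DC_d=H^0(\oo_C(D)/\oo_C)$. The tangent space to the stratum is $H^0(\oo_C(P)/\oo_C)$, and $T_D\p V$ is the image of $V\subseteq H^0(\oo_C(D))$. These two subspaces span if and only if $V\to H^0(\oo_C(D)/\oo_C(P))$ is surjective. For a complete series, this means that the surjection $H^1(\oo_C(P))\to H^1(\oo_C(D))$ is injective, which is \eqref{eq:crit} by Serre duality.

At any point of $\epsilon^{-1}(D)$ the image of $d\epsilon$ contains the tangent space to the stratum, because $z_j$ can be moved simultaneously in all the $D_i$. Hence $\epsilon$ is transverse to $\p V$, which has codimension $d-r$. Finally, the locus where $\sum D_i$ is not reduced is covered by finitely many $Z_\mu$ of length $N-1$, so its dimension is at most $\delta-1$.
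\end{proof}

\begin{rem}\label{rem:example}
The series must be general, even if it is complete and $C$ is general. Let $g\geq3$, $l=|K_C+p|$, $\mu_1=(2,1)$ and $\mu_2=(1,2g-3)$, with $p$ a general point. Then $\delta=g-2>0$. Take a general $D_2\in|K_C-p|$. Since $p$ is a base point, the members of $l$ close to $2p+D_2$ have local equation $z(z-u)$ at $p$, where $u$ is one of the local coordinates on $\p V$. Near $(p,D_2)$ the scheme $\DJt$ is defined by $u^2=0$, so it is not reduced. The condition $H^0(K_C-D-D_1-D_2)=0$ used in \cite[Section 2.3]{Un} does hold here, for degree reasons.
\end{rem}

\subsection{Non-special linear series}

\begin{prop}
Theorems \ref{thm:main} and \ref{thm:trans} hold if $s\leq0$.
\end{prop}

\begin{proof}
Here $L\in\pic^d(C)$ is general and $\p V$ is a general subspace of $|L|=\p^{d-g}$. Consider
\[ \alpha:C^n\to\pic^d(C),\qquad (p_1,\ldots,p_n)\mapsto\oo_C\Bigl(\sum a_ip_i\Bigr). \]
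A point is critical exactly when a non-zero holomorphic form vanishes at all the $p_i$. The critical locus therefore has dimension at most $g-1$, and $\alpha$ is surjective for $n\geq g$. By generic smoothness, $F=\alpha^{-1}(L)$ is empty for $n<g$, and otherwise smooth of pure dimension $n-g$. The map $F\to|L|$ is finite and $Z_\mu$ is the preimage of $\p V$. By Bertini's theorem, $Z_\mu$ is empty for $\delta<0$, and otherwise non-empty and smooth of dimension $\delta$. At points with distinct coordinates this is transversality to the stratum. Lemma \ref{lem:crit} now gives Theorem \ref{thm:trans} and parts (i) and (ii).

Let $\delta\geq1$, so that $n\geq g+1$. By Bertini's irreducibility theorem, each component of $F$ contains exactly one component of $Z_\mu$. Suppose first that $e=1$, and let $C^n\to S\to\pic^d(C)$ be the Stein factorisation of $\alpha$. A ramification divisor in $S$ would give a divisor of critical points of $\alpha$, which is impossible since $g-1\leq n-2$. By purity of the branch locus, $S\to\pic^d(C)$ is \'etale. As $e=1$, the map $\alpha$ is surjective on fundamental groups. Hence $S=\pic^d(C)$ and all fibres of $\alpha$ are connected.

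For arbitrary $e$, apply this to $\mu/e$. The components of $F$ then correspond to the $e^{2g}$ roots of $L$ of order $e$. The root attached to a point is $\oo_C(D/e)$. It depends only on $D=\sum a_ip_i$, so the components of $Z_\mu$ have disjoint images in $\DJt$ and in $C_d$.
\end{proof}

From now on we assume that $s\geq1$. Note that
\begin{equation}\label{eq:num}
g=s(r+1)+\rho>r,\qquad d=r+sr+\rho\geq2r.
\end{equation}

\section{De Jonqui\`eres divisors on cuspidal rational curves}\label{sec:cusp}

\subsection{Review of cuspidal curves and limit linear series}

Let $X$ be obtained from $\p^1$ by creating ordinary cusps at $q_1,\ldots,q_g\in\C$. We identify the points of $X$ with those of $\p^1$. The dualising sheaf $\omega_X$ is invertible, and its sections are the forms $\sum c_j\,dz/(z-q_j)^2$. Such a section vanishes at the cusp $q_j$ exactly when $c_j=0$. A line bundle $L$ of degree $d$ on $X$ is given by constants $\lambda_1,\ldots,\lambda_g$, with
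\begin{equation}\label{eq:sections}
H^0(X,L)=\{h\in\C[z]\mid \deg h\leq d,\ h'(q_j)=\lambda_jh(q_j)\text{ for all }j\}.
\end{equation}

We use two results of Eisenbud and Harris.
\begin{enumerate}[label=(EH\arabic*),leftmargin=*]
\item The variety of series $g^r_d$ on $\p^1$ with at least prescribed ramification at given distinct points is empty or of the expected dimension \cite[Theorem 2.3]{EH83}.
\item Consider limit linear series on a curve of compact type, with ramification conditions at marked smooth points. A refined limit series at which this space has the expected dimension can be smoothed, keeping the ramification conditions \cite[Theorem 3.4 and Corollary 3.7]{EH86}.
\end{enumerate}
By (EH1), the dimension hypothesis in (EH2) always holds on a tree of smooth rational curves.

\begin{defi}
Let $X$ be an integral projective curve with at most ordinary cusps, and $L$ a line bundle on it. The pair $(X,L)$ is \emph{transverse} if, for every $D\in|L|$, each section of $\omega_X$ that vanishes at all points of the support of $D$ lies in $H^0(X,\omega_X(-D))$.
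\end{defi}

For smooth curves this is condition \eqref{eq:crit}. It is an open condition in families of pairs with $h^0(L)=r+1$ and $h^1(L)=s$. Indeed, it fails exactly when there are a divisor $D\in|L|$ and an $(s+1)$-dimensional subspace $U\subseteq H^0(\omega_X)$ vanishing on the support of $D$. The pairs $(D,U)$ with this property form a closed subset of a space that is proper over the base, because every point of a limit divisor is a limit of points of the nearby divisors.

\subsection{The canonical series}

The next lemma is a cuspidal counterpart of the smoothness of strata of differentials \cite{Po}. No vanishing at $\infty$ is assumed.

\begin{lemma}\label{lem:can}
Let $T$ be a cuspidal rational curve whose cusps $q_j\in\C$ are algebraically independent over $\mathbb Q$. Let $\phi\,dz\neq0$ and $\psi\,dz$ be sections of $\omega_T$. If the second vanishes at every zero of the first in $T\setminus\{\infty\}$, then $\psi\in\C\phi$.
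\end{lemma}

\begin{proof}
By the hypothesis at the cusps, every pole of $\psi$ is a pole of $\phi$. Put
\[ \theta=\phi\cdot(\psi/\phi)'=\psi'-\psi\phi'/\phi. \]
At a pole $q$ of $\phi$ we have $\psi/\phi=\text{const}+O((z-q)^2)$, so $\theta$ has at most a simple pole. At a zero of $\phi$ it also has at most a simple pole, and it is regular unless this zero is a cusp. As $\theta(\infty)=0$, it suffices to show that $\res_{q_j}\theta\,dz=0$ for every $j$.

Let $\partial$ be a derivation of the field $\C$, extended to $\C(z)$ by $\partial z=0$. Let $v\in\C$ be a zero or pole of $\phi$, and expand $\phi=\sum\phi_i(z-v)^i$. Then
\[ \frac{\partial\phi}{\phi}=h_v-(\partial v)\frac{\phi'}{\phi},\qquad\text{where } h_v=\frac{\sum(\partial\phi_i)(z-v)^i}{\phi}. \]
The function $h_v$ is regular at $v$. If $v$ is a pole, then $\phi_{-1}=0$, so $h_v$ has no linear term. In both cases $\psi h_v\,dz$ has no residue at $v$. The form $\psi(\partial\phi/\phi)\,dz$ is regular at $\infty$, so the residue theorem gives
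\[ 0=-\sum_v(\partial v)\res_v\frac{\psi\phi'}{\phi}\,dz=\sum_j(\partial q_j)\res_{q_j}\theta\,dz. \]
By algebraic independence, the values $\partial q_j$ can be prescribed arbitrarily. Hence all the residues vanish.
\end{proof}

\subsection{Construction of a transverse pair}

\begin{prop}\label{prop:pair}
There is a transverse pair $(X,L)$ such that $X$ is a rational curve with $g$ cusps, $\deg L=d$, $h^0(X,L)=r+1$, and no cusp is a base point of $L$.
\end{prop}

\begin{proof}
To a smooth rational curve $R$ attach tails $T_1,\ldots,T_{s+\rho}$ at nodes $x_1,\ldots,x_{s+\rho}$. We choose the tails, and a $g^r_d$ on each component, as follows.
\begin{itemize}
\item For $i\leq s$, the tail $T_i$ is as in Lemma \ref{lem:can}, has $r+1$ cusps, and is attached at $x_i=\infty$. Its aspect is $|\omega_{T_i}|+(d-2r)x_i$.
\item For $i>s$, the tail $T_i$ is a cuspidal cubic. Its aspect is $|L_i|+(d-r-1)x_i$, where $L_i$ has degree $r+1$ and $L_i\not\simeq\oo((r+1)x_i)$.
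\item The aspect on $R$ is $|\oo_R(r)|+r\sum_{i\leq s}x_i+\sum_{i>s}x_i$.
\end{itemize}
By \eqref{eq:num}, the resulting curve $X_0$ has $g$ cusps and the last aspect has degree $d$. The series $|\omega_{T_i}|$ has vanishing sequence $(0,\ldots,r)$ at $x_i$, by the Vandermonde determinant. So does $|L_i|$, by Riemann--Roch. After normalising the cusps, the aspects therefore form a refined limit series on a tree of smooth rational curves. At the $g$ points over the cusps it has ramification at least $(0,1,\ldots,1)$ and no base point.

Smooth this limit series by (EH2), and create cusps along the $g$ marked sections. We obtain a flat family of Gorenstein curves $X_t$ with central fibre $X_0$. For small $t\neq0$, the curve $X_t$ is rational with $g$ cusps. The smoothed series $V_t$ has vanishing sequence $(0,\geq2,\ldots)$ at each cusp, so by \eqref{eq:sections} it is contained in $H^0(X_t,L_t)$ for a line bundle $L_t$ of degree $d$. In particular $h^1(L_t)\geq s$.

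We claim that, for small $t\neq0$ and every $D\in\p V_t$, the sections of $\omega_{X_t}$ vanishing on the support of $D$ form a space of dimension at most $s$. This space contains $H^0(\omega_{X_t}(-D))$, so the claim shows that $V_t$ is complete and that $(X_t,L_t)$ is transverse.

Suppose the claim fails. Then there are $t_\nu\to0$, divisors $D_\nu\in\p V_{t_\nu}$, and $(s+1)$-dimensional spaces $U_\nu$ of forms vanishing on their supports. After passing to a subsequence, $U_\nu$ converges to an $(s+1)$-dimensional subspace
\[ U\subseteq H^0(\omega_{X_0})=\bigoplus_iH^0(\omega_{T_i}). \]
We may also assume that, for each $i$, suitably scaled equations of the $D_\nu$ converge to a non-zero section $\sigma_i$ of the $T_i$-aspect. Every zero of $\sigma_i$ in $T_i\setminus\{x_i\}$ is a limit of points of the $D_\nu$, so all members of $U$ vanish there.

For $i>s$ such a zero exists, by the choice of $L_i$. Since $\omega_{T_i}$ is trivial, $U$ projects to zero in $H^0(\omega_{T_i})$. For $i\leq s$, the projection has dimension at most one by Lemma \ref{lem:can}. Thus $\dim U\leq s$, a contradiction.
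\end{proof}

\section{The transversality theorem for special linear series}\label{sec:smooth}

\subsection{Proof of Theorem \ref{thm:trans}}

Fix $(X,L)$ as in Proposition \ref{prop:pair}. Deformations of the singularities of a reduced curve can be globalised. We may therefore choose a smoothing $\X\to\Delta$ of $X$ over a disc, with local equation $y^2=x^3+t^6$ at each cusp. From now on $X_t$ denotes a fibre of this family.

Near $L$, the locus $W^r_d(X)$ injects into the variety of series on $\p^1$ with ramification at least $(0,1,\ldots,1)$ at the $q_j$. By (EH1), its dimension is at most $(r+1)(d-r)-rg=\rho$. Every component of the determinantal locus $W^r_d(\X/\Delta)$ has dimension at least $\rho+1$. Hence, after a base change $t\mapsto t^\kappa$, the bundle $L$ extends to a family of line bundles $L_t$ with $h^0(L_t)=r+1$.

For small $t\neq0$, the pair $(X_t,L_t)$ is transverse, and $W^r_d(X_t)$ has dimension $\rho$ at $L_t$ by semicontinuity. The determinantal dimension bound then shows that the pair lies in the component dominating $\mathcal M_g$. Transverse pairs with $h^0=r+1$ thus form a non-empty open subset of that component, and Lemma \ref{lem:crit} gives Theorem \ref{thm:trans}.\qed

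\medskip
Over this connected open set the $Z_\mu$ form a smooth proper family. It remains to show that they are non-empty for $\delta\geq0$ and connected for $\delta\geq1$, and we may check this on $(X_t,L_t)$.

\subsection{Local structure of the degeneration}\label{sec:local}

Let $\E\to\Delta$ be the family of plane cubics $y^2=x^3+t^{6\kappa}$, with origin $o$ at infinity. For $t\neq0$, dividing $(x,y)$ by $(t^{2\kappa},t^{3\kappa})$ identifies $\E_t$ with the fixed elliptic curve $E:y^2=x^3+1$. We parametrise $\E_0$ by $(x,y)=(w^2,w^3)$. The smooth locus $\E^{\mathrm{sm}}=\pic^0(\E/\Delta)$ acts on $\E$ by translations. On the central fibre this is the action $1/w\mapsto1/w+\gamma$ of the additive group, which fixes the cusp.

Once and for all, we identify a neighbourhood of each cusp in $\X$ with a neighbourhood of the cusp in $\E$. At a smooth point of $X$ we use a chart in $\C\times\Delta$, with the usual translations. To a point of $X$ and a degree $b$ we attach an affine space $A\simeq\C^{b-1}$ of \emph{centred divisors}.
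\begin{itemize}
\item At a smooth point, $A$ consists of the effective divisors of degree $b$ on $\C$ with sum $0$.
\item At a cusp, where $b\geq2$, it consists of the members of $|b\,o|$ on $\E_t$ that do not contain $o$. The basis $1,x,y,x^2,xy,\ldots$ identifies these spaces for all $t$. For $t=0$ we get the monic polynomials of degree $b$ in $w$ without linear term.
\end{itemize}
Let $\mathscr P\to\Delta$ be the projective bundle with fibres $|L_t|$.

\begin{lemma}\label{lem:local}
Let $D\in|L|$ have support $z_1,\ldots,z_m$ and local degrees $b_1,\ldots,b_m$, and let $A_1,\ldots,A_m$ be the corresponding spaces of centred divisors. For $D'\in\mathscr P$ near $D$, the part of $D'$ near $z_j$ is the translate of a centred divisor $\Phi_j(D')$ by an element $\gamma_j(D')$, for unique holomorphic germs $\Phi_j$ and $\gamma_j$. The map
\[ \Phi=(t,\Phi_1,\ldots,\Phi_m):(\mathscr P,D)\to(\Delta\times A_1\times\cdots\times A_m,0) \]
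is a submersion. In particular $m\geq d-r$.
\end{lemma}

\begin{proof}
At a smooth point, $\gamma_j$ is the centre of mass. At a cusp, view the local part $D'_j$ as a Cartier divisor on $\E_t$. We need $b_j\gamma_j=[D'_j-b_jo]$ in $\E^{\mathrm{sm}}$. Multiplication by $b_j$ is \'etale, and it is bijective on the central fibre, so this determines a unique germ $\gamma_j$. The divisor $\Phi_j(D)$ is supported at the cusp, so its equation is $w^{b_j}$.

It suffices to check submersivity on the fibre $t=0$. The space of effective Cartier divisors on $X$ is smooth at $D$, with tangent space $H^0(\oo_D(D))$, and the $\gamma_j$ and $\Phi_j$ are local coordinates on it. We must show that $T_D|L|$ and the $m$ translation directions span this tangent space.

Under the perfect residue pairing with $H^0(\omega_X|_D)$, the annihilator of $T_D|L|$ is the image of $H^0(\omega_X)$. The $j$-th translation direction is $\xi(h)/h$, where $h$ is a local equation of $D$, and $\xi$ is $\partial/\partial w$ at a smooth point and $w^2\partial/\partial w$ at a cusp. In both cases $\xi$ generates $\omega_X^{-1}$ at $z_j$. For $\omega\in H^0(\omega_X)$ we have
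\[ \res_{z_j}\frac{\xi(h)}{h}\,\omega=\res_{z_j}\langle\omega,\xi\rangle\frac{dh}{h}=b_j\langle\omega,\xi\rangle(z_j). \]
So if $\omega$ annihilates all translation directions, it vanishes at every $z_j$. Since $(X,L)$ is transverse, $\omega|_D=0$. This proves that $\Phi$ is a submersion, and comparing dimensions gives $d-m=\sum(b_j-1)\leq r$.
\end{proof}

Now fix $\mu$ with $\delta\in\{0,1\}$. Let $\Z$ be the set of tuples $(t,p_1,\ldots,p_n)$, with $p_i\in X_t$, such that $\sum a_ip_i$ is the cycle of a member of $|L_t|$. This member is unique. Hence $\Z$ is proper over $\Delta$ and maps continuously to $\mathscr P$. We write $\Z^*$ for the part of $\Z$ over $\Delta^*=\Delta\setminus\{0\}$, and $Y\subseteq(\p^1)^n$ for the central fibre, which is a closed algebraic subset.

Let $y\in Y$ have divisor $D$. By Lemma \ref{lem:local}, $m\geq n-1$, so at most one pair of coordinates of $y$ coincide. The same lemma identifies a neighbourhood of $y$ in $\Z$ with a neighbourhood of the origin in
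\begin{equation}\label{eq:model}
\Omega\times(M_1\times_\Delta\cdots\times_\Delta M_m).
\end{equation}
Here $\Omega$ is a polydisc of dimension $m-d+r$. The factor $M_j$ involves the indices $i$ with $p_i(y)=z_j$, and consists of the tuples whose weighted sum is a centred divisor. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item The point $z_j$ is smooth. Then $M_j$ is the product of $\Delta$ with the linear space $\sum a_ip_i=0$.
\item The point $z_j$ is a cusp carrying one index, of multiplicity $a$. Then $a\geq2$. The fibre of $M_j$ is $E[a]\setminus\{o\}$ for $t\neq0$, and is the cusp alone for $t=0$.
\item The point $z_j$ is a cusp carrying two indices, of multiplicities $a$ and $a'$. For $t\neq0$ the fibre is
\[ \{(Q,Q')\in(E\setminus\{o\})^2\mid aQ+a'Q'=o\}. \]
For $t=0$ it consists of the $(u,u')\in\C^2$ for which $(w-u)^a(w-u')^{a'}$ has no linear term, that is,
\[ u^{a-1}(u')^{a'-1}(au'+a'u)=0. \]
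\end{enumerate}

\subsection{Existence of de Jonqui\`eres divisors}\label{sec:exist}

Call an index $i$ \emph{simple} if $a_i=1$ and \emph{multiple} otherwise. For any $\mu$ with $\delta\geq0$ we have $\sum(a_i-1)=r-\delta$. By \eqref{eq:num},
\begin{equation}\label{eq:count}
\#\{\text{multiple indices}\}\leq r-\delta<g,\qquad \#\{\text{simple indices}\}\geq d-2r+2\delta\geq2\delta.
\end{equation}

Let $\delta=0$, and assign distinct cusps to the multiple indices. By \eqref{eq:sections}, vanishing to order $a_i$ at a cusp imposes at most $a_i-1$ conditions on $H^0(X,L)$. Some non-zero section satisfies all these conditions, so $Y\neq\emptyset$. At a point of $Y$ only cases (a) and (b) occur, and \eqref{eq:model} shows that $Z_\mu(X_t,L_t)\neq\emptyset$ for small $t$. If $\delta>0$, then $Z_\mu$ contains a space of length $d-r$, obtained by making coordinates coincide. This completes the proof of parts (i) and (ii) of Theorem \ref{thm:main}.

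\section{Irreducibility of the space of de Jonqui\`eres divisors}\label{sec:irr}

Let $\delta\geq1$. By \eqref{eq:count} there is a simple index, so $e=1$. Since $Z_\mu$ is smooth, we need only prove that it is connected.

In Steps 1 to 3 we assume that $\delta=1$. After a further base change, the monodromy of $\Z^*\to\Delta^*$ fixes each connected component of the fibres. It is then enough to show that $\Z^*$ is connected.

\subsection{Step 1: the components of the central fibre}

By \eqref{eq:model}, $Y$ has pure dimension one. The set $Y^\circ$ of points with distinct coordinates is smooth and has finite complement. For an irreducible component $B$ of $Y$, the set $B^\circ=B\cap Y^\circ$ is connected.

We say that an index $i$ is \emph{pinned} on $B$ if $p_i$ is constant on $B$ and equal to a cusp. By (b), the indices lying at cusps at a point of $B^\circ$ are exactly the pinned ones. They are multiple and occupy distinct cusps. We call the other cusps \emph{free} for $B$.

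\begin{lemma}\label{lem:move}
If $i$ is not pinned on $B$, then $p_i:B\to\p^1$ is surjective.
\end{lemma}

\begin{proof}
Otherwise $p_i$ is constant, equal to a smooth point $z$ of $X$. Some $p_{i'}$ is non-constant, and so takes the value $z$ at a point $y\in B$. There $m=d-r$ and $\Phi$ is a local isomorphism. By (a), $Y$ is smooth at $y$, with parameter $u=p_i-p_{i'}$. Along $Y$ we have $\Phi=O(u^2)$. The centre of mass $\gamma$ at $z$ is a holomorphic function of $\Phi$, so $\gamma=O(u^2)$ too. Then $p_i=\gamma+a_{i'}u/(a_i+a_{i'})$ is not constant, a contradiction.
\end{proof}

A \emph{junction} is a point of $Y$ at which a multiple index $i$ and a simple index lie at the same cusp $q$. This is case (c) with $a'=1$, so $Y$ has two branches there. On the branch $u=0$ the index $i$ is pinned at $q$, and on the branch $u=-au'$ it is not pinned. The other pinned indices and their cusps are the same on both. We say that the components containing the two branches are \emph{adjacent}.

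\begin{lemma}\label{lem:unique}
For each component $B$ of $Y$, there is exactly one connected component $\Z(B)$ of $\Z^*$ whose closure meets $B^\circ$. If $B$ and $B'$ are adjacent, then $\Z(B)=\Z(B')$. Every connected component of $\Z^*$ is of the form $\Z(B)$.
\end{lemma}

\begin{proof}
Near a point of $B^\circ$, the space $\Z^*$ is a disjoint union of sheets $\Omega\times\Delta^*$. They are labelled by the non-empty set
\[ \prod_{i\text{ pinned}}\bigl(E[a_i]\setminus\{o\}\bigr). \]
By the uniqueness in Lemma \ref{lem:local}, the labels agree on overlapping charts. As $B^\circ$ is connected, each label determines one component of $\Z^*$, independently of the point.

Consider next a junction, with multiple index $i$ and $a=a_i$. Fix the labels at the other occupied cusps. By (c), the corresponding part of $\Z^*$ in a suitable neighbourhood is
\[ \{(Q,t)\mid Q\in E\setminus E[a],\ 0<|t|<\eta(Q)\}, \]
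where $Q'=-aQ$ and $\eta$ is a positive continuous function. This set is connected. Its closure contains both branches of $Y$. To see this, let $t\to0$ and let $Q$ tend to a point $Q_0\in E[a]$, at such a rate that the image of $Q'$ in $\E_t$ tends to a given small $u'\neq0$. The image of $Q$ then tends to $u=0$ if $Q_0\neq o$, and to $u=-au'$ if $Q_0=o$.

Now let $i$ be pinned on $B$ at $q$. By Lemma \ref{lem:move}, a simple index reaches $q$ at some point of $B$, which is a junction. By the previous paragraph, two labels differing only in the entry $i$ determine the same component of $\Z^*$. This holds for every pinned $i$, so all labels determine the same component $\Z(B)$. The same paragraph gives the assertion about adjacent components.

Finally, a component of $\Z^*$ is a family of projective curves, on which some $p_i$ is fibrewise surjective. Its closure therefore contains infinitely many points of $Y$, and so meets $Y^\circ$.
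\end{proof}

It remains to join any two components of $Y$ by a chain of adjacent components.

\subsection{Step 2: pinning the multiple points}

\begin{lemma}\label{lem:pin}
If some multiple index is not pinned on $B$, then $B$ is adjacent to a component with one more pinned index.
\end{lemma}

\begin{proof}
It suffices to find a junction on $B$ at a free cusp, since its branch $u=0$ then lies on the required component. Suppose there is none. For a free cusp $q=q_j$, consider the rational functions
\[ f_q=\sum_{i\text{ simple}}\frac1{q-p_i},\qquad f'_q=\sum_{i\text{ multiple}}\frac{a_i}{q-p_i} \]
on the normalisation of $B$. By \eqref{eq:sections}, $f_q+f'_q=\lambda_j$, so the two functions have the same poles. A common pole would be a junction at $q$. Hence both are constant.

Take general points $y,y'\in B$, and form the tuple with the simple coordinates of $y$ and the multiple coordinates of $y'$. Let $h$ be a polynomial defining its weighted sum. Then $h$ satisfies the condition in \eqref{eq:sections} at each free cusp, because $f_q$ and $f'_q$ are constant. It satisfies it at every other cusp, because it vanishes there to order at least two. The tuple therefore lies in $Y$.

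By Lemma \ref{lem:move}, both the simple and the multiple coordinates vary on $B$. These tuples thus form a two-dimensional subset of the curve $Y$, a contradiction.
\end{proof}

\subsection{Step 3: components with all multiple points pinned}

Let $\iota$ be an injective map from the set of multiple indices to the set of cusps.

\begin{lemma}\label{lem:pinned}
There is exactly one component $B_\iota$ of $Y$ on which each multiple index $i$ is pinned at $\iota(i)$. Any two of the $B_\iota$ are joined by a chain of adjacent components.
\end{lemma}

\begin{proof}
The members of $|L|$ with multiplicity at least $a_i$ at each $\iota(i)$ form a linear subspace $\Lambda$ of codimension at most $\sum(a_i-1)=r-1$. Each of them comes from a point of the curve $Y$, so $\Lambda$ is a pencil. The points of $Y$ with $p_i=\iota(i)$ for all multiple $i$ are the orderings of the divisors of the residual pencil $\Lambda-\sum a_i\iota(i)$ on $\p^1$.

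By Lemma \ref{lem:move}, the residual pencil has no base point, so it defines a cover $\p^1\to\p^1$. At most one pair of coordinates coincide at any point of $Y$, so all local monodromies of this cover are transpositions. A transitive group generated by transpositions is the full symmetric group. The orderings therefore form a single irreducible curve $B_\iota$.

Suppose that $\iota'$ is obtained from $\iota$ by sending one index $i$ to a cusp $q'$ outside the image of $\iota$. On $B_\iota$, a simple index reaches $\iota(i)$. This junction makes $B_\iota$ adjacent to a component $B$ on which $i$ is the only multiple index that is not pinned. By Lemma \ref{lem:move}, $p_i=q'$ at some point of $B$. A second index lies at $q'$ there, since otherwise $p_i$ would be locally constant by (b). This second index is simple, as the other multiple indices are pinned elsewhere. The point is thus a junction, and $B$ is adjacent to $B_{\iota'}$.

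By \eqref{eq:count} there are more cusps than multiple indices. Hence any two injections are related by a sequence of such changes.
\end{proof}

By Lemmas \ref{lem:pin} and \ref{lem:pinned}, all components of $Y$ are joined by chains of adjacent components. By Lemma \ref{lem:unique}, $\Z^*$ is connected. This settles the case $\delta=1$.

\subsection{Step 4: proof for all $\delta\geq2$}

We argue by induction on $\delta$, on a general pair $(C,l)$. For $i<j$, the locus $Z^{ij}=Z_\mu\cap\{p_i=p_j\}$ is a space of length $n-1$, so it is connected by induction. The intersection of two different such loci is a space of length $n-2$, which is non-empty by Section \ref{sec:exist}. The union of the $Z^{ij}$ is therefore connected, and it suffices to show that every component $Z'$ of $Z_\mu$ meets it.

Let $T$ be the normalisation of an irreducible projective curve in $Z'$, and let $\Gamma_i\subset C\times T$ be the graph of $p_i$. The divisor $\sum a_i\Gamma_i$ belongs to $|L\boxtimes H|$, where $H$ is the pullback of $\oo_{\p V}(1)$. The map $T\to\p V$ is finite, so this divisor is ample, and hence connected. As $n\geq2$, two of the graphs meet, which gives a point of $Z'$ on some $Z^{ij}$.

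Thus $Z_\mu$ is irreducible, and so are its images $\DJt$ and $DJ^{r,d}_{k,N}(\mu_1,\mu_2,C,l)$. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
Two questions in which the series varies are not settled here. One is to determine the monodromy group of the finite set $\DJt$ when $\delta=0$. The other is whether, on a general curve, the variety of pairs considered in \cite{Fa} is smooth wherever the points $p_i$ are distinct.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[dJ]{deJo} E.~de Jonqui\`eres, \emph{M\'emoire sur les contacts multiples d'ordre quelconque des courbes de degr\'e $r$, qui satisfont \`a des conditions donn\'ees, avec une courbe fixe du degr\'e $m$}, J. Reine Angew. Math. 66 (1866), 289--321.

\bibitem[EH83]{EH83} D.~Eisenbud, J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

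\bibitem[EH86]{EH86} D.~Eisenbud, J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem[EH87]{EH87} D.~Eisenbud, J.~Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 65--87.

\bibitem[Fa]{Fa} G.~Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem[FL]{FL} W.~Fulton, R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem[Gi]{Gi} D.~Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[Mat]{Mat} A.~Mattuck, \emph{Secant bundles on symmetric products}, Amer. J. Math. 87 (1965), 779--797.

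\bibitem[Po]{Po} A.~Polishchuk, \emph{Moduli spaces of curves with effective $r$-spin structures}, Contemp. Math. 403 (2006), 1--20.

\bibitem[Un]{Un} M.~Ungureanu, \emph{Dimension theory and degenerations of de Jonqui\`eres divisors}, arXiv:1612.03141.

\bibitem[Va]{Va} I.~Vainsencher, \emph{Counting divisors with prescribed singularities}, Trans. Amer. Math. Soc. 267 (1981), 399--422.

\end{thebibliography}

\end{document}
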